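# Mobility Edge in Incommensurate Tight-Binding Chains: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two coupled tight-binding chains with incommensurate periods and exponentially decaying hopping support both localized and extended states. No hopping amplitude is truncated. For every Diophantine ratio of the periods, including the golden ratio, there is an open set of geometries in which the spectrum is pure point at high energies and absolutely continuous at low energies. When one chain is dilute, we prove that there is a sharp mobility edge with no critical phase. We find its position and the number of states above it, and show that it typically falls in a gap. A weak magnetic field localizes additional states, and localization recurs at arbitrarily strong fields.

## I. Introduction

Electrons in a periodic chain form extended Bloch waves, while a random potential localizes them. Quasi-periodic chains allow both behaviors. In the Aubry-André (AA) model [1,2], all states localize at the same potential strength. Its generalizations can have a mobility edge, an energy that separates localized from extended states. Such edges have been established rigorously for several specially designed potentials [3].

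Incommensurability can also be purely geometric, as in two periodic chains with different lattice constants [4]. Mobility edges in such ladders were found numerically for Gaussian inter-chain hopping [5]. Dyrseth and Samokhin [6] let all hopping amplitudes decay exponentially with distance and diagonalized Fibonacci approximants. They observed an abrupt onset of localization at high energies, located at a spectral gap. They also reported that a weak perpendicular magnetic field enhances localization, while a strong one eventually destroys it.

Rigorous results for coupled chains mainly concern ergodic properties and the density of states [4,7]. Localization has been proved for a related moiré model [8], and Ref. [7] asks whether this extends to coupled chains. One obstacle is that infinite-range hopping admits no transfer matrix. Recent theories of long-range operators [9,10] overcome this for translation-invariant hopping with an on-site potential. In the present problem, however, the effective hopping depends on both position and energy.

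In this paper, we study the model of Ref. [6] on infinite chains. We prove that (i) localized and extended states coexist for any Diophantine ratio of the periods, and (ii) for a large ratio they are separated by a sharp mobility edge, which we locate. We also prove the enhancement of localization by a weak field and show that a strong field need not remove it. The proofs factor an effective Hamiltonian exactly into a nearest-neighbor operator and invertible factors. This step is a version of Weierstrass preparation, and it plays the role of the center-bundle reduction of Refs. [9,10].

Section II defines the model, Sec. III describes the method, and Sec. IV presents the results, which are discussed in Sec. V. The proofs are given in Appendices A–D. The letters $c$ and $C$ denote positive constants that may change from line to line.

## II. The Model

The chains $A$ and $B$ lie on parallel lines a distance $d>0$ apart. Their atoms are at $na$ and $y_m=y+mb$, with $n,m\in\mathbb Z$. The ratio $\rho=b/a>1$ is Diophantine, meaning that $\mathrm{dist}(j\rho,\mathbb Z)\ge c|j|^{-C}$ for $j\ne0$. We set $\theta=2\pi y/a$ and $\omega=2\pi\rho$.

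The hopping amplitude between any two distinct atoms is $-e^{-|\mathbf r-\mathbf r'|}$. This is the infinite-radius limit of the rings of Ref. [6], in the same units. We write $H=1-K$, where

$$
K=\begin{pmatrix}K_A&\tilde K\\ \tilde K^*&K_B\end{pmatrix},\quad (K_A)_{nn'}=e^{-a|n-n'|},\quad (K_B)_{mm'}=e^{-b|m-m'|},\quad \tilde K_{nm}=g(na-y_m),\tag{1}
$$

and $g(x)=e^{-\sqrt{x^2+d^2}}$. An energy $E$ corresponds to the spectral value $\mu=1-E$ of $K$.

On plane waves, $K_A$ acts as $K_A(Q)=\sinh a/(\cosh a-\cos Qa)$, and similarly for $K_B$. The spectrum of $K_A$ is therefore $[\tanh(a/2),\coth(a/2)]$. The Fourier transform of $g$ is

$$
\Phi(Q)=\frac{2}{1+Q^2}\,\zeta\,\mathrm K_1(\zeta),\qquad \zeta=d\sqrt{1+Q^2},\tag{2}
$$

where $\mathrm K_1$ is the modified Bessel function.

We call the states in an energy range *localized* if, for almost every $\theta$, the spectrum there is pure point with exponentially decaying eigenfunctions. We call them *extended* if, for almost every $\theta$, it is purely absolutely continuous.

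### A. Effects of magnetic field

A perpendicular field of dimensionless strength $\chi$ multiplies $\tilde K_{nm}$ by $e^{-i\chi(n+\rho m)}$ [6]. A gauge transformation restores $\tilde K$ and moves the phases into the chains:

$$
(K_A)_{nn'}\to e^{i\chi(n-n')}(K_A)_{nn'},\qquad (K_B)_{mm'}\to e^{-i\rho\chi(m-m')}(K_B)_{mm'}.\tag{3}
$$

The field thus enters only through the pair $(\chi,\rho\chi)$ modulo $2\pi$. For any $\chi$, the model is invariant under $(n,m,\theta)\to(-n,-m,-\theta)$ combined with complex conjugation. We take $\chi=0$ unless stated otherwise.

## III. Spectral Analysis

### A. Duality

On $\ell^2(\mathbb Z)$, let $(Uf)_m=f_{m+1}$ and $(Vf)_m=e^{i(\theta+m\omega)}f_m$. These operators generate the von Neumann algebra $\mathcal M$ of bounded measurable families $X_\theta$ that are *covariant*, $X_{\theta+\omega}=UX_\theta U^{-1}$. It has the faithful trace $\tau(X)=\int(X_\theta)_{00}\,d\theta/2\pi$.

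Grouping the atoms into the cells $[y_m,y_{m+1})$, and padding the cells to equal size, makes $K$ a finite matrix over $\mathcal M$. The trace then counts states per $B$ atom.

Aubry duality [1,11] is the trace-preserving automorphism $X\mapsto\hat X$ with $\hat U=V$ and $\hat V=U^{-1}$. The operator $X$ acts on the coefficients $\phi_j$ of a Bloch wave

$$
u_m=e^{ipm}\sum_j\phi_je^{ij(\theta+m\omega)}\tag{4}
$$

as $\hat X_p$. We call $X$ *real* if every matrix $X_\theta$ is real. The symmetry of Sec. II A corresponds to $\hat X$ being real.

Writing $U=e^{ip}$ and $X=\sum_jX_j(p)V^j=\sum_{l,j}x_{lj}U^lV^j$, we use two submultiplicative norms:

$$
\|X\|_{r,h}=\sum_je^{h|j|}\sup_{|\mathrm{Im}\,p|<r}|X_j(p)|,\qquad |X|_{r,h}=\sum_{l,j}|x_{lj}|e^{r|l|+h|j|}.
$$

The elements for which they are finite for some $r,h>0$ form an algebra $\mathcal A$, which is invariant under duality.

### B. Effective chain

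We pass to a single chain by means of a Grushin problem [12]. Let $R$ be a covariant, $\mu$-independent map from the two-chain space to $\ell^2(\mathbb Z)$. Suppose that $\left(\begin{smallmatrix}K-\mu&R^*\\R&0\end{smallmatrix}\right)$ is boundedly invertible for $\mu$ in a compact interval $I$. Then the equations

$$
(K-\mu)\Psi(\mu)=R^*T(\mu),\qquad R\Psi(\mu)=1\tag{5}
$$

define $\Psi$ and a self-adjoint operator $T$. We call $R$ a *reduction* on $I$ if the entries of $\Psi$ decay exponentially with distance and $T(\mu)$ is analytic in $\mu$ in one of the norms above.

For $\mu$ outside the spectrum of $K_A$, restriction to the $B$ chain gives the Schur complement, which was also used in Ref. [7]:

$$
T(\mu)=K_B-\mu-\tilde K^*(K_A-\mu)^{-1}\tilde K.\tag{6}
$$

For a real-analytic periodic function $v$, let $J=v(\theta)-U-U^{-1}$. Let $L_v(h)$ be the Lyapunov exponent of $u_{m+1}+u_{m-1}=v(\theta+ih+m\omega)u_m$. We call $T$ *metallic* if

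$$
T=\pm G^*JG,\qquad G,G^{-1}\in\mathcal A,\tag{7}
$$

where either $J$ is invertible or $L_v(h)<h$ for some $h>0$ within the strip of analyticity.

**Proposition 1.** *Let $R$ be a reduction on $I$.*

*(a) If $T(\mu)$ is metallic for all $\mu\in I$, with a fixed sign in Eq. (7), then the states in $I$ are extended.*

*(b) If the same holds for $\hat T(\mu)$, then the states in $I$ are localized.*

### C. Two criteria

The first criterion concerns a dispersion with one narrow well.

**Lemma 1.** *For every $M\ge1$ there is $\epsilon_0>0$ with the following property. Let $r\le\epsilon_0$ and $T=F(p)+W$, where both terms are real symmetric and $F(\pi)>0$. Suppose $F$ is analytic for $|\mathrm{Im}\,p|\le r$ and has there exactly two zeros $\pm p_0$ per period, counted with multiplicity, with $|p_0|\le Mr$ and $|\mathrm{Im}\,p_0|\le r/2$. Set*

$$
P=2\cos p_0-2\cos p,\quad D=2\cosh2r-2\cos p,\quad \mathcal E=FD/P,\quad \epsilon=\|\mathcal E^{-1/2}W\mathcal E^{-1/2}\|_{r,h}.
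$$

*If $\epsilon<\epsilon_0$ and $r\sqrt\epsilon<\epsilon_0h$, then $T$ is metallic.*

The second criterion is sharp. It concerns perturbations of the AA operator

$$
T_0=\beta-U-U^{-1}-\lambda(V+V^{-1}).\tag{8}
$$

Let $X^{(1)}$ and $X^{(2)}$ be obtained from $X$ by the substitutions $U\to e^sU$ and $V\to e^sV$, respectively. With the Fuglede–Kadison determinant $\det X=\exp\tau(\ln|X|)$ [13], define

$$
\gamma(T)=\ln\det T^{(2)}-\ln\det T^{(1)}.\tag{9}
$$

This number compares the renormalized potential with the renormalized hopping.

**Lemma 2.** *Let $|\beta|\le M$ and $M^{-1}\le|\lambda|\le M$. There are $s=s(M)$ and $\epsilon_0=\epsilon_0(M,e^{i\omega})$ such that the following holds for self-adjoint $T$ with $|T-T_0|_{3s,3s}\le\epsilon_0$.*

*(a) $\gamma(T)=\ln|\lambda|+O(|T-T_0|_{3s,3s})$.*

*(b) If $T$ is real, it has a factorization (7), and it is metallic when $\gamma(T)<0$.*

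*(c) If $\hat T$ is real, it has a factorization (7), and it is metallic when $\gamma(T)>0$.*

Proposition 1 is proved in Appendix A and the two lemmas in Appendix B.

## IV. Results

### A. Coexistence of localized and extended states

The first result holds for any Diophantine $\rho>1$, in particular for the golden ratio.

**Theorem 1.** *(a) For every $a_1>0$ there is $c>0$ with the following property. If $a\le a_1$ and $d\le ca^2$, then $H$ has spectrum above $E=1-2d$, and all states there are localized.*

*(b) For every $0<\delta<2/\rho$ there are $c,C>0$ with the following property. If $Ca^3\le d\le c$, then $H$ has spectrum below $E=1-(2+\delta)/a$, and all states there are extended.*

*For small $a$, both conclusions therefore hold for the same Hamiltonian throughout the region $Ca^3\le d\le ca^2$.*

The localized states arise from antibonding orbitals of nearly aligned $A$–$B$ pairs. The extended states are long waves, which average over the mismatch of the lattices. The proof is in Appendix C.

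### B. Mobility edge

We can resolve the transition itself when the $B$ chain is dilute. Let $E_A=1-\tanh(a/2)$ be the top of the $A$ band. We introduce a rescaled wave number $k$, real or imaginary, and a coupling constant $\Lambda$:

$$
E=E_A-\frac{\kappa k^2}{\rho^2},\qquad \kappa=\frac{\sinh a}{2(\cosh a+1)^2},\qquad \Lambda=\frac{\rho\,\Phi(\pi/a)^2}{a^2\kappa E_A}.\tag{10}
$$

Fix any $a>0$, any $\Lambda>0$, and a Diophantine number $\alpha$. We let $\rho\to\infty$ through $\alpha+\mathbb N$, with $d$ determined by Eq. (10). Then $d$ grows like $\ln\rho$.

**Theorem 2.** *Let $\mathcal Z$ be a compact interval of $k^2$ containing none of $\pi^2,4\pi^2,9\pi^2,\dots$. For all large $\rho$ there is a real-analytic function $\gamma$ on $\mathcal Z$ such that the states are localized where $\gamma>0$ and extended where $\gamma<0$. Its finitely many zeros carry no spectral weight for almost every $\theta$. As $\rho\to\infty$,*

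$$
\gamma\to\ln\left|\Lambda\frac{\sin k}{k}\right|\quad\text{in }C^1(\mathcal Z).\tag{11}
$$

In particular, there is no critical (singular continuous) phase in $\mathcal Z$. The equation $\gamma=0$ gives the mobility edges exactly at finite $\rho$.

The function $\sin k/k$ decreases from $\infty$ to $0$ as $k^2$ runs from $-\infty$ to $\pi^2$. Hence

$$
\Lambda\,\frac{\sin k_*}{k_*}=1\tag{12}
$$

has one solution with $k_*^2<\pi^2$. Let $\Sigma$ and $\mathcal N$ be the spectrum and the integrated density of states of the critical AA operator $U+U^{-1}+V+V^{-1}$.

**Corollary.** *Fix $k_1^2\in(k_*^2,\pi^2)$. For all large $\rho$:*

*(a) There is an energy $E_*=E_A-\kappa[k_*^2+o(1)]/\rho^2$ such that all states above $E_*$ are localized, and all states between $E(k_1)$ and $E_*$ are extended.*

*(b) The number of states above $E_*$, per $B$ atom, tends to*

$$
\mathfrak n_*=1-\mathcal N(2\cos k_*-2).\tag{13}
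$$

*For $0.77\le\Lambda\le1.57$ and $k_1$ close to $\pi$, both ranges in (a) contain spectrum.*

*(c) If $2\cos k_*-2\notin\Sigma$, then $E_*$ lies outside the spectrum and the number in (b) equals $\mathfrak n_*$ exactly. This condition holds for almost every $\Lambda$. It also holds for all large $\Lambda$, and then $\mathfrak n_*=1$.*

The numerical edge of Ref. [6] lies in a gap and has exactly one state per $B$ atom above it. Part (c) derives both features in the dilute regime. The edge typically falls in a gap because the effective model at the edge is critical, and the critical AA spectrum has measure zero. The proofs are in Appendix D.

### C. Effects of magnetic field

**Theorem 3.** *(a) In the setting of Sec. IV B, apply the field $\chi=t\,a\sqrt{a^2+\pi^2}/(\pi d)$ with $t$ fixed. For large $\rho$, all states above an energy $E_A-\kappa[k_*^2+o(1)]/\rho^2$ are localized. Their number per $B$ atom tends to*

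$$
\mathfrak n_*(t)=1-\mathcal N(2\cos k_*-2\cosh2t).\tag{14}
$$

*(b) Under the assumptions of Theorem 1(a), its conclusion holds for an unbounded set of fields $\chi$ of positive density in $\mathbb R$.*

The number (14) is nondecreasing in $|t|$. For $\Lambda=1$, for example, it rises from $1/2$ to $1$, so the field localizes states that were extended. Part (b) shows that, for closely spaced chains, the strong-field delocalization reported in Ref. [6] cannot be permanent.

## V. Conclusions

We have proved that geometric incommensurability alone produces coexisting localized and extended states in two coupled chains. For a dilute second chain, the transition is a sharp mobility edge governed by the single parameter $\Lambda$. Its position and the number of states above it are given by Eqs. (12)–(14).

The theorems hold in asymptotic regimes, and we have not evaluated their constants. They therefore do not settle the particular point $a=2$, $d=1$ studied at the golden ratio in Ref. [6]. Theorem 1 leaves the intermediate energies unclassified, and Theorem 2 omits small neighborhoods of $k=\pi,2\pi,\dots$. Proposition 1 contains no small parameter, so it could be used in these cases once a factorization (7) is available.

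## Appendix A: Extended and localized states

We use three known facts about $J$ and its transfer-matrix cocycle.

1. The kernel of $J$ has trace zero. The cocycle has rotation angle $\pi\tau(1_{J<0})$, and it is uniformly hyperbolic exactly when $J$ is invertible [14].
2. The function $L_v\ge0$ is even, convex, and piecewise linear with integer slopes. If it is constant and positive near $h=0$, the cocycle is uniformly hyperbolic [15].
3. If $L_v$ vanishes near $h=0$, the cocycle is almost reducible [16]. If its rotation angle $p$ also satisfies $\mathrm{dist}(2p-j\omega,2\pi\mathbb Z)\ge c(1+|j|)^{-C}$, as almost every $p$ does, then it is analytically conjugate to the rotation by $p$ [17].

If $L_v(h)<h$, the slope of $L_v$ at $0^+$ must be zero. So for a metallic $T$, either $J$ is invertible or Fact 3 applies. The passage from reducibility to a complete set of dual eigenvectors adapts an idea of Ref. [18].

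Assume the hypothesis of Proposition 1(a).

*Counting states.* In a finite von Neumann algebra, an invertible congruence preserves the traces of the negative, null and positive spectral projections (Sylvester's law). The map $(f,\psi')\mapsto\Psi f+\psi'$, with $\psi'\in\ker R$, is invertible. By Eq. (5), it makes $K-\mu$ congruent to the direct sum of $T(\mu)$ and the compression of $K-\mu$ to $\ker R$. This compression is invertible throughout $I$. Therefore

$$
\tau(1_{K<\mu})=\mathfrak n(\mu)+\mathrm{const},\qquad \mathfrak n(\mu)=\tau(1_{T(\mu)<0}).\tag{A1}
$$

By Eq. (7) and Fact 1, the kernel of $K-\mu$ has trace zero, so $\mathfrak n$ is continuous. The rotation angle of $J$ is $\pi\mathfrak n$ or $\pi(1-\mathfrak n)$, according to the sign in Eq. (7).

Let $\Omega\subset[-\pi,\pi]$ consist of these angles and their negatives. Then $|\Omega|/2\pi=\tau(1_I(K))$. Let $\mu(p)$ be the smallest $\mu\in I$ with angle $|p|$. This function is strictly monotone in $|p|$.

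*Bloch waves.* If $J$ is invertible at $\mu(p)$, then $\mathfrak n$ is locally constant there, which happens for only countably many $p$. For almost every $p\in\Omega$, Fact 3 thus gives a solution (4) of $Ju=0$. Its coefficients $\phi_j$ decay exponentially, and its current $\mathrm{Im}(\bar u_0u_1)$ is a nonzero constant.

The vector $\phi$ spans $\ker\hat J_p$. Indeed, the Wronskian of two such Bloch waves is an integrable function obeying $w(\theta+\omega)=e^{-2ip}w(\theta)$, so it vanishes. The ratio of the two waves is then constant by ergodicity.

We may therefore choose measurably a unit vector $f_p\propto\hat G_p^{-1}\phi$ spanning $\ker\hat T_p(\mu(p))$. It decays exponentially. By continuity in $\mu$, for almost every $p$ the dual of Eq. (5) holds for all $\mu\in I$ at once. Hence $\hat\Psi_p(\mu(p))f_p$ is a nonzero eigenvector of $\hat K_p$ with eigenvalue $\mu(p)$. Let $\psi_p$ be its normalization.

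*Completeness.* Define

$$
\hat Y_p\delta_j=1_\Omega(p+j\omega)\,U^{-j}\psi_{p+j\omega}.
$$

By covariance, the nonzero columns are eigenvectors of $\hat K_p$. Their eigenvalues $\mu(p+j\omega)$ are distinct when $2p\notin\omega\mathbb Z+2\pi\mathbb Z$, so the columns are orthonormal. Thus $\hat Y$ is a covariant partial isometry with

$$
\hat Y^*\hat Y=1_\Omega(V),\qquad \hat K\hat Y=\hat Y\mu(V),\qquad \hat Y\hat Y^*\le1_I(\hat K).
$$

Both sides of the inequality have trace $|\Omega|/2\pi$, so they are equal. This has two consequences. First, $\hat K_p$ is pure point in $I$ for almost every $p$. Second, undoing the duality shows that for almost every $\theta$ the part of $K_\theta$ in $I$ is unitarily equivalent to multiplication by $\mu(p)$ on $L^2(\Omega)$.

*Group velocity.* The piecewise monotone function $\mu(p)$ is differentiable almost everywhere. By Lusin's theorem, almost every $p$ is a limit of points $p'\neq p$ with $f_{p'}\to f_p$. Divide the identity

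$$
\langle f_{p'},[\hat T_{p'}(\mu(p'))-\hat T_p(\mu(p))]f_p\rangle=0
$$

by $p'-p$ and pass to the limit. With $\phi$ normalized as $\hat G_pf_p$, this gives

$$
-\mu'(p)\langle f_p,\partial_\mu\hat T f_p\rangle=\langle f_p,\partial_p\hat Tf_p\rangle=\pm2\sum_j|\phi_j|^2\sin(p+j\omega)=\pm2\,\mathrm{Im}(\bar u_0u_1)\ne0.
$$

So $\mu'\ne0$ almost everywhere, and preimages of null sets under $\mu$ are null. Multiplication by $\mu(p)$ is therefore absolutely continuous, which proves (a).

For (b), apply the first three steps to $\hat K$. Duality applied twice is the spatial reflection, so $K_\theta$ is pure point in $I$ for almost every $\theta$. Its eigenvectors are translates of vectors $\Psi f$ with exponentially decaying $f$, and hence decay exponentially. ∎

## Appendix B: Reduction to nearest-neighbor hopping

Both lemmas use the following observation. Let $T_1$ be real symmetric. Suppose that every real symmetric $W'$ can be written as

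$$
W'=X^*T_1+T_1X+N,\tag{B1}
$$

where $X$ is real, $N$ is real symmetric, and both depend linearly and boundedly on $W'$. Then $(1+X)^*(T_1+N)(1+X)$ equals $T_1+W'$ plus terms quadratic and cubic in $W'$. By the contraction principle, every small real symmetric $W$ admits a representation

$$
T_1+W=(1+X)^*(T_1+N)(1+X),\tag{B2}
$$

with $\|W'\|\le2\|W\|$. The required smallness depends only on $\|T_1\|$ and the bound in Eq. (B1).

### 1. Proof of Lemma 1

All constants here depend only on $M$. The function $\mathcal E$ has no zeros in the strip and is positive on the real axis. Congruence by $\mathcal E^{-1/2}$ reduces the problem to $T_1=P/D$ with $\|W\|_{r,h}=\epsilon$.

For $|\mathrm{Re}\,p|\le\pi$ we have $|D|\asymp r^2+|p|^2$ and $|P|\asymp|p^2-p_0^2|$. Hence $|T_1|\le C$ in the strip, and $|T_1|\ge c$ outside the open rectangle

$$
\mathcal R=\{|\mathrm{Re}\,p|<2Mr,\ |\mathrm{Im}\,p|<3r/4\}.
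$$

Let $\varpi=rD^{-1/2}$, and let $\omega_j\in(-\pi,\pi]$ equal $j\omega$ modulo $2\pi$. Then $V^jf(p)=f(p-\omega_j)V^j$. Define

$$
(m_j,\eta_j)=\begin{cases}\big(\varpi(p)\varpi(p-\omega_j),\ r^{-1}\sin(p-\omega_j/2)\big),&|\omega_j|\le5Mr,\\[2pt] \big(\varpi(p)T_1(p-\omega_j),\ r^{-1}\sin p\big),&|\omega_j|>5Mr.\end{cases}
$$

In both cases $|m_j|+|m_j\eta_j|\le C$ in the strip and $|m_j|\ge c$ on $\mathcal R$.

Choose numbers $w_j,w'_j$ so that $w_j+w'_j\eta_j$ interpolates $W'_j/m_j$ at $\pm p_0$, with multiplicity. Then

$$
W'_j=T_1q_j+m_j(w_j+w'_j\eta_j)
$$

with $q_j$ analytic. Cauchy's estimate bounds $|w_j|+|w_j'|$ by $C\sup|W'_j|$. The same bound holds for $q_j$ outside $\mathcal R$, and therefore inside $\mathcal R$ by the maximum principle.

Multiply by $V^j$ and sum over $j$. For $|\omega_j|>5Mr$, the remainder equals $\varpi(w_j+w_j'\eta_j)V^jT_1$. We obtain

$$
W'=T_1X_1+X_2T_1+\varpi(w+w')\varpi,\qquad w=\sum w_jV^j,\quad w'=\sum w'_j\eta_jV^j,
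$$

where the sums run over $|\omega_j|\le5Mr$.

Matrix transposition acts by $p\to-p$ and $V\to V$, reverses products, and preserves the norm. It fixes $W'$, $T_1$, $\varpi$ and $w$, and it changes the sign of $w'$. Averaging with the transpose and taking real parts gives Eq. (B1) with $N=\varpi\,w(\theta)\,\varpi$ and $w$ real.

Equation (B2) now yields the factorization (7), because

$$
T_1+N=D^{-1/2}JD^{-1/2},\qquad J=P+r^2w(\theta).
$$

Here $|w|\le C\epsilon$ for $|\mathrm{Im}\,\theta|\le h$.

By symmetry, $p_0$ is real or imaginary. If $J$ is not invertible, then $2\cos p_0\le2+Cr^2\epsilon$. Its potential is then $2\cos p_1+v_1$, with $p_1$ real and $|v_1|\le\epsilon_1:=Cr^2\epsilon$. The kernel in the variation-of-constants formula obeys $|\sin mp_1/\sin p_1|\le|m|$. Solutions are therefore dominated by those of $u_{m+1}-2u_m+u_{m-1}=\epsilon_1u_m$. This gives $L_v(h/2)\le\sqrt{\epsilon_1}<h/2$. ∎

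### 2. Proof of Lemma 2

For $s$ large and $\epsilon_0$ small,

$$
T^{(1)}=-e^sU(1+Z_1),\qquad T^{(2)}=-\lambda e^sV(1+Z_2),\qquad \|Z_i\|\le\tfrac12.
$$

The determinant is multiplicative, and $\ln\det e^X=\mathrm{Re}\,\tau(X)$ [13]. Hence

$$
\gamma(T)=\ln|\lambda|+\mathrm{Re}\,\tau[\ln(1+Z_2)-\ln(1+Z_1)].\tag{B3}
$$

The trace is holomorphic in $T$ and $\lambda$. It vanishes at $T=T_0$, also for complex $\beta$ and $\lambda$, because $Z_1$ then contains only negative powers of $U$, and $Z_2$ only negative powers of $V$. This proves (a).

For (b), we solve Eq. (B1) with $T_1=T_0$ in the norm $|\cdot|_{3s,2s}$. Write $W'=W_++W_+^*+N$, where $W_+$ contains the powers $U^l$ with $l\ge2$ and $N$ is tridiagonal. For $X=-U^{-1}W_+$,

$$
T_0X-W_+=-(T_0+U)U^{-1}W_+.
$$

The norm of this error is at most $C(M)e^{-s}|W_+|_{3s,2s}$. For large $s$, iteration therefore solves Eq. (B1) exactly, with $N$ tridiagonal.

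By Eq. (B2), $T$ is congruent to $v_0(\theta)-q(\theta)U-U^{-1}q(\theta)$, with $q$ real and close to $1$. The Diophantine condition bounds $|1+e^{ij\omega}|^{-1}$ by a power of $j$. So the equation $\varphi(\theta)+\varphi(\theta+\omega)=\ln q(\theta)$ has a small analytic solution for $|\mathrm{Im}\,\theta|\le3s/2$. We obtain $T=G^*JG$ with $G=e^\varphi(1+X)$ close to $1$ and $J$ close to $T_0$.

Both substitutions preserve $\tau$. Hence $\ln\det G^{(i)}=\mathrm{Re}\,\tau(\ln G)$ for $i=1,2$, and likewise for $G^*$. It follows that $\gamma(T)=\gamma(J)$.

For $J$, the operator $Z_1$ again contains only negative powers of $U$, so $\ln\det J^{(1)}=s$. The operator $J^{(2)}$ has the potential $v(\theta-is)$. The entries of its transfer matrices are, up to sign, determinants of its finite sections. Expanding their logarithms in powers of $Z_2$ and dividing by the length gives $L_v(s)=\ln\det J^{(2)}$. Therefore

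$$
L_v(s)=s+\gamma(T),\tag{B4}
$$

which proves (b).

For (c), note that $\hat T/\lambda$ is close to an operator (8) with coupling $1/\lambda$. Moreover, $\hat T^{(2)}$ is the dual of $T^{(1)}$, and $\hat T^{(1)}$ is the dual of $(T^{(2)})^*$. Thus $\gamma(\hat T/\lambda)=-\gamma(T)$, and (c) follows from (b) with $M^2$ in place of $M$. ∎

## Appendix C: Closely spaced chains

Here we use the reduction (6). Constants may depend on $\rho$, $a_1$ and $\delta$.

### 1. High energies

We prove Theorem 1(a). Let $0.98d\le\mu\le2d$ and $|\mathrm{Im}\,y|\le d/2$. For complex $y$, the adjoint $\tilde K^*$ continues to the transpose $\tilde K^t$. By continuity, we may assume in the estimates that no $\mathrm{Re}\,y_m$ lies in $a\mathbb Z$.

For a matrix with blocks $X_{[m,m']}$ between cells, we use the submultiplicative norm

$$
\|X\|=\sum_je^{b|j|/2}\sup_{m,y}\|X_{[m,m+j]}\|.
$$

On the $B$ chain it equals $\|\hat X\|_{r,h}$ with $r=\pi d/a$ and $h=b/2$.

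Let $g_0(x)=e^{-x\,\mathrm{sgn\,Re}\,x}$, which is the coupling at $d=0$. Since $\mathrm{Re}\sqrt{x^2+d^2}\ge\sqrt{(\mathrm{Re}\,x)^2+3d^2/4}$,

$$
|g(x)-g_0(x)|\le\frac{Cd^2}{d+|\mathrm{Re}\,x|}e^{-|\mathrm{Re}\,x|}.\tag{C1}
$$

Write $y_m=na+\xi$ with $0<\mathrm{Re}\,\xi<a$. If $x$ is the position of any atom other than $y_m$, then

$$
g_0(x-y_m)=\frac{\sinh(a-\xi)}{\sinh a}\,g_0(x-na)+\frac{\sinh\xi}{\sinh a}\,g_0(x-na-a).
$$

This holds because $b>a$, so no other atom lies between $na$ and $na+a$.

Let $S$ be the matrix whose $m$th column contains these two coefficients. The identity shows that the coupling matrix at $d=0$ is $K_AS$. It also shows that $K_B-S^tK_AS$ is diagonal, with entries

$$
F_0=\frac{2\sinh\xi\,\sinh(a-\xi)}{\sinh a}.
$$

Substituting $\tilde K=K_AS+\Delta$ in Eq. (6) gives

$$
T=F_0-\mu(1+S^tS)-S^t\Delta-\Delta^tS-(\Delta+\mu S)^t(K_A-\mu)^{-1}(\Delta+\mu S).
$$

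Let $\Delta_0$ keep only the entries of $\Delta$ that join each $B$ atom to its two $A$ neighbors. By Eq. (C1), $\|\Delta_0\|\le Cd$ and $\|\Delta-\Delta_0\|\le Cd^2/a^2$. Also $\|S\|\le C$. The matrix $K_A^{-1}$ is tridiagonal with entries $O(1/a)$, so a Neumann series gives $\|(K_A-\mu)^{-1}\|\le C/a$. Hence Eq. (6) is a reduction, and

$$
T=F_0-\mu(1+S^tS)-S^t\Delta_0-\Delta_0^tS+O(d^2/a^2).\tag{C2}
$$

The explicit part is tridiagonal, with off-diagonal entries $O(d)$.

Let $F=T_{00}$, an even function of $y$, and take $|\mathrm{Re}\,y|\le a/2$. We have $F=F_0+O(d)$ and $|F_0|\asymp|y|$. For a large fixed $M'$, it follows that $|F|\ge c(d+|y|)$ when $|\mathrm{Re}\,y|\ge M'd$, with $F>0$ for real $y$. When $|\mathrm{Re}\,y|\le M'd$, Eq. (C2) gives

$$
F=2\big(\sqrt{y^2+d^2}-\mu\big)+O(d^2/a^2).\tag{C3}
$$

For small $d/a^2$, Rouché's theorem shows that $F$ has exactly two zeros. They satisfy $|y|\le2d$ and $|\mathrm{Im}\,y|\le d/4$. The minimum principle then gives $|\mathcal E|\ge c(d+|y|)$ throughout the strip.

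Since $\rho$ is not an integer, at least one of any two consecutive $B$ atoms is at distance $\ge ca$ from $a\mathbb Z$. For $\hat T$, the quantities in Lemma 1 therefore obey

$$
\epsilon\le C\big(\sqrt{d/a}+d/a^2\big),\qquad r/h\le Cd/a^2.
$$

So $\hat T$ is metallic for small $d/a^2$, and Proposition 1(b) gives localization.

At $\mu=0.98d$, we have $F\ge c(d+|y|)$ for real $y$, and the same estimates give $T>0$. Since also $K_A>\mu$, the operator $K$ has no spectrum below $0.98d$. At $\mu=2d$, we have $F<0$ near $y=0$, so $K$ does have spectrum below $2d$. This proves Theorem 1(a).

In the gauge (3), $T$ depends continuously on $(\chi,\rho\chi)$ modulo $2\pi$, uniformly in $\mu$, and $\hat T$ stays real. Keep the zero-field $F$ and absorb the change of $T$ into $W$. The strict inequalities used above then persist in a neighborhood of $(0,0)$. Since $\rho$ is irrational, Weyl's equidistribution theorem shows that $(\chi,\rho\chi)$ lies in this neighborhood for a set of $\chi$ of positive density. This proves Theorem 3(b). ∎

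### 2. Low energies

We prove Theorem 1(b). Its assumptions force both $a$ and $d$ to be small. Put $\nu=a\mu$ and $\nu_0=2+2/\rho$. Choose $0<\sigma\le1/2$ with $2/(1-\sigma^2)\le2+\delta/3$. We take

$$
2+\delta\le\nu\le\nu_1:=\frac{\nu_0}{1-\sigma^2/9},\qquad |\mathrm{Im}\,Q|\le\sigma.
$$

Since $|K_A(Q)|\le K_A(i\sigma)$, we have $|K_A(Q)-\mu|\ge\delta/2a$ for small $a$.

With $p=Qb$ and $Q_l=Q+2\pi l/b$, Poisson summation gives

$$
-aT=\nu-aK_B(Q)+\sum_jV^j\Pi_j(Q),\qquad \Pi_j=\frac1b\sum_l\frac{\Phi(Q_l)\,\Phi(Q_l+2\pi j/a)}{K_A(Q_l)-\mu}.
$$

In Eq. (2) we have $|\arg\zeta|<\pi/4$ and $\mathrm{Re}\,\zeta\ge d|\mathrm{Re}\,Q|$. Hence

$$
|\Phi(Q)|\le C(1+|Q|)^{-2}e^{-d|\mathrm{Re}\,Q|/2}.
$$

The two arguments of $\Phi$ in $\Pi_j$ differ by $2\pi j/a$, so $|\Pi_j|\le Ca^2j^{-2}e^{-\pi d|j|/a}$ for $j\ne0$. These terms form an operator $W$ with

$$
\|W\|_{r,h}\le Ca^2,\qquad r=\sigma b,\quad h=\pi d/a.
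$$

Let $F$ be the remaining part, and let $\Phi_0=2/(1+Q^2)$. As $a,d\to0$, the functions $aK_A$, $bK_B$ and $\Phi$ all approach $\Phi_0$, uniformly for $|\mathrm{Re}\,Q|\le\pi/b$. The terms with $l\ne0$ tend to zero. Thus, uniformly,

$$
F=\nu-\frac{\Phi_0}{\rho}-\frac{\Phi_0^2}{\rho(\nu-\Phi_0)}+o(1)=\nu\,\frac{\nu(1+Q^2)-\nu_0}{\nu(1+Q^2)-2}+o(1).\tag{C4}
$$

The limit has no poles in the strip. It has two zeros, with $|Q|<1$ and $|\mathrm{Im}\,Q|\le\sigma/3$. By Rouché's theorem and the minimum principle, $F$ satisfies the hypotheses of Lemma 1 with $M=2/\sigma$, and $|\mathcal E|\ge c$.

It follows that $\epsilon\le Ca^2$. The condition $r\sqrt\epsilon<\epsilon_0h$ then holds for $d\ge Ca^3$, and Proposition 1(a) shows that the states are extended.

At $\nu=\nu_1$, we have $F\ge c$ for real $Q$, so $T<0$ and $K<\mu$. At $\nu=2+\delta$, we have $F(0)<0$, so $K$ has spectrum above $\mu$. ∎

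## Appendix D: Weakly coupled chains

We prove Theorem 2, its Corollary, and Theorem 3(a) together. Zero field corresponds to $t=0$. The limiting problem is a Kronig–Penney chain with modulated strengths. Its equivalence to the AA equation is due to Bellissard *et al.* [19].

### 1. Rescaling

Starting from Eq. (3), multiply the matrix element between positions $x$ and $x'$ by $e^{i(\pi-\chi)(x-x')/a}$. This gauge transformation preserves covariance and the symmetry of Sec. II A. The $A$ block now has the symbol $\sinh a/(\cosh a+\cos q)$.

Let $\mathcal S$ be the convolution with symbol $[(\cosh a+\cos q)/(\cosh a+1)]^{1/2}$. Its kernel decays exponentially and sums to $1$. Put

$$
\psi_A=\mathcal Su,\qquad \psi_B=\sqrt{\kappa/\rho}\,w,\qquad \mu_0=1-E_A,\qquad \Gamma=\sqrt{\rho/\kappa}\,\mathcal S\tilde K.
$$

With $(\nabla u)_n=u_{n+1}-u_n$, we have exactly

$$
\frac\rho\kappa\langle\psi,(K-\mu)\psi\rangle=\frac{\mu}{\mu_0}\rho\|\nabla u\|^2-\frac{k^2}{\rho}\|u\|^2+\langle w,(K_B-\mu)w\rangle+2\,\mathrm{Re}\langle u,\Gamma w\rangle.\tag{D1}
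$$

For $R$ we take a smooth sampling of $u$ at the $B$ atoms:

$$
(R\psi)_m=\sum_n\varphi(n-y_m/a)\,u_n,\qquad \varphi(x)=\pi^{-1/2}\int_{x-1/2}^{x+1/2}e^{-z^2}dz.
$$

These weights are entire in $y$ and sum to $1$.

### 2. Comparison with point couplings

Fix $s>0$. Let $|\mathrm{Im}\,\theta|\le4s$, and let $k^2$ lie in a small complex neighborhood of $\mathcal Z$. Adjoint blocks are continued analytically from real $\theta$. Let $n_m$ be the integer nearest to $\mathrm{Re}\,y_m/a$, and put $\theta_m=\theta+m\omega$.

By Poisson summation and the large-$d$ asymptotics of Eq. (2), the column sums of $\Gamma$ are

$$
\sum_n\Gamma_{nm}=\sqrt{\frac{\rho}{\kappa a^2}}\sum_j\Phi\Big(\frac{2\pi j-\pi+\chi}{a}\Big)e^{-ij\theta_m}=\Gamma_m+o(1),
$$

where $\Gamma_m=\sqrt{\Lambda E_A}\,(e^t+e^{-t-i\theta_m})$. Only $j=0$ and $j=1$ survive in the limit. The bound $|g(x)|\le e^{-(|\mathrm{Re}\,x|+d)/2}$, valid for $|\mathrm{Im}\,x|\le d/2$, also gives

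$$
|\Gamma_{nm}|\le C\sqrt\rho\,e^{-d/2}e^{-c|n-n_m|}.
$$

We measure $u$ in the norm $\|u\|_1^2=\rho\|\nabla u\|^2+\rho^{-1}\|u\|^2$. For each $\delta>0$ and large $\rho$, averaging over about $\delta\rho$ sites next to $n_m$ gives

$$
\sum_m|u_{n_m}|^2\le\delta\rho\|\nabla u\|^2+C_\delta\rho^{-1}\|u\|^2.\tag{D2}
$$

If $|X_{mn}|\le e^{-c|n-n_m|}$, then telescoping and the Schur test give

$$
\Big\|\sum_nX_{mn}(u_n-u_{n_m})\Big\|_{\ell^2(m)}\le C\|\nabla u\|\le C\rho^{-1/2}\|u\|_1.\tag{D3}
$$

Define a comparison problem by the following replacements in Eq. (D1) and in $R$:

$$
\mu\to\mu_0,\qquad K_B\to1,\qquad \Gamma_{nm}\to\Gamma_m\delta_{n,n_m},\qquad (R\psi)_m\to u_{n_m}.
$$

The term containing $k^2$ is kept. Regard the block operators of Sec. III B as maps from the space with norm $\|\cdot\|_1\oplus\ell^2\oplus\ell^2$ to its dual. By Eqs. (D2) and (D3), the exact and comparison operators differ by $O(e^{-d/2}+\rho^{-1/2})+o(1)$. This remains true when all norms carry a weight $e^{\sigma x/b}$ with $|\sigma|\le4s$.

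The comparison problem can be solved cell by cell. The constraint fixes $u_{n_m}$, which determines $w_m$. Between $n_m$ and $n_{m+1}$, the function $u$ solves a Dirichlet problem on $\ell=\rho+O(1)$ bonds. The rescaled Dirichlet eigenvalues $\rho^2[2-2\cos(j\pi/\ell)]$ tend to $(j\pi)^2$ and stay away from $\mathcal Z$. The inverse therefore couples only neighboring cells, and it is bounded uniformly in $\rho$ for each weight.

Put $2-2\cos q_0=k^2/\rho^2$. Each cell contributes $\rho\sin q_0\cot q_0\ell$ to the two adjacent diagonal entries of the comparison $T$, and $-\rho\sin q_0/\sin q_0\ell$ to the off-diagonal entry. These tend to $k\cot k$ and $-k/\sin k$. Eliminating $w_m$ adds $-2\Lambda(\cosh2t+\cos\theta_m)$ to the diagonal.

A Neumann series now inverts the exact problem in all the weighted spaces. The exact problem is analytic in $\theta$ and $k^2$, so $R$ is a reduction. The weights and Cauchy's estimate in $\theta$ bound the coefficient of $U^lV^j$ in the error by $o(1)e^{-4s(|l|+|j|)}$. We conclude that

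$$
\Big|\frac\rho\kappa\frac{\sin k}{k}\,T(\mu)-T_0\Big|_{3s,3s}\to0,\qquad \lambda=\Lambda\frac{\sin k}{k},\quad \beta=2\cos k-2\lambda\cosh2t,\tag{D4}
$$

uniformly in $k^2$, with $T_0$ given by Eq. (8).

### 3. Location of the edge

The operator $\hat T$ is real by symmetry. At $t=0$, $T$ is real as well. Indeed, the gauge factors on $A$ are then $\pm1$, and those on $B$ do not affect $T$.

Since $e^{i\omega}=e^{2\pi i\alpha}$ is fixed, Lemma 2 applies for large $\rho$. Let $\gamma$ be the function (9) of the rescaled operator in Eq. (D4). Equations (B3) and (D4), with Cauchy's estimate, give its analyticity and the convergence (11). It is nonconstant, so it has finitely many zeros.

Proposition 1 applies on every compact interval where $\gamma>0$, and at $t=0$ also where $\gamma<0$. At a zero of $\gamma$ the factorization (7) still holds. The kernel of $K-\mu$ then has trace zero, as in Appendix A. This proves Theorem 2.

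By Eq. (D2), the form (D1) is positive definite at a sufficiently negative fixed $k^2=k_0^2$, for all large $\rho$. So $H$ has no spectrum above $E(k_0)$, and the constant in Eq. (A1) vanishes on $\mathcal Z=[k_0^2,k_1^2]$.

On this interval $\ln\lambda$ has a negative derivative in $k^2$, by the product formula for the sine. Hence $\gamma$ has exactly one zero, which tends to $k_*^2$. At that zero, Eq. (D4) and the continuity of $\mathcal N$ give

$$
\mathfrak n\to1-\mathcal N(2\cos k_*-2\cosh2t).
$$

This proves part (a) of the Corollary, Eq. (13), and Theorem 3(a).

The measure $d\mathcal N$ is symmetric and has second moment $4$. Hence $0<\mathcal N(x)<1$ for $|x|<2$. So $0<\mathfrak n_*<1$ whenever $0<\cos k_*<2$, that is, for $\mathrm{arccosh}(2)/\sqrt3<\Lambda<\pi/2$. As $k_1\to\pi$, we have $T_0\to-2-U-U^{-1}$, and the limiting number of states above $E(k_1)$ tends to $1$. This completes part (b).

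If $2\cos k_*-2\notin\Sigma$, then $T_0$ is invertible at $k_*$. For large $\rho$, $T$ is then invertible at the edge, and its negative projection has the same trace as that of $T_0$. The set $\Sigma$ has measure zero [20]. The map $\Lambda\mapsto2\cos k_*-2$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(-4,\infty)$, so the condition holds for almost every $\Lambda$.

Finally, $\Sigma\subset(-4,4)$, because $UV=e^{i\omega}VU$ rules out common approximate eigenvectors of $U$ and $V$. For large $\Lambda$, the point $2\cos k_*-2$ therefore lies below $\Sigma$, and $\mathfrak n_*=1$. This proves part (c). ∎
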